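\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\title{On the Parallel Quantum Black-Box Complexity of Majority}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\MAJ}{{\rm MAJORITY}}
\newcommand{\qb}[1]{\left|{#1}\right>}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

\begin{abstract}
Hayes, Kutin and van Melkebeek computed the majority of $N$ bits with
zero-sided error using $\frac23N+o(N)$ quantum queries. Ambainis, Iraids and
Smotrovs later reached the optimal number, $\floor{N/2}+1$, with one query per
round of adaptivity. For every constant zero-sided error we reach exactly the
same number in $O(\log^2N\,(\log\log N)^2)$ rounds. We also prove that
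$\Omega(\log^2N)$ rounds are necessary, even with $O(1)$ extra queries. Two
rounds suffice for $\frac12N+O(N^{2/3})$ queries. With a single round and
vanishing zero-sided error, $(\frac58+o(1))N$ queries are necessary and
sufficient.
\end{abstract}

\section{Introduction}

Suppose you have to poll a committee by mail. Any number of questions fit in
one envelope, every question has the same price, and every exchange of letters
takes a week. If you insist on paying as little as possible, how long must you
wait to learn the majority?

On an evenly divided committee, one quantum question can name two members who
disagree. You may strike both from the list and ask again, paying one question
for every two members. But the next question depends on who was struck, so a
committee of $N$ members keeps you waiting for about $N/2$ weeks.

This paper shows how to strike many pairs at once without raising the price by
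even one question. The wait drops to about $\log^2N$ weeks, and it cannot be
made much shorter.

\subsection{Overview}

A network has {\em zero-sided error} $\epsilon$ if it is never wrong and, on
each input, gives up with probability at most $\epsilon$. The main result of
Hayes, Kutin and van Melkebeek~\cite{HKM} is such a network for {\MAJ} with
$\frac23N+O(\sqrt{N\log(\epsilon^{-1}\log N)})$ queries. Ambainis, Iraids and
Smotrovs~\cite{AIS} introduced the pair-finding question above and obtained an
exact network with $\floor{N/2}+1$ queries. No network with zero-sided error
$\epsilon<1$ makes fewer (Lemma~\ref{lem:half}). What can still be improved is
adaptivity, since their network takes $\floor{N/2}+1$ rounds.

The known nonadaptive networks do not supply such an improvement. Van
Dam~\cite{vD} learns the whole input from $\frac12N+O(\sqrt N)$ parallel
queries, but his answer can be wrong, and Hayes et al.\ remark that the
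technique gives no saving with zero-sided error. An exact one-round network for
{\MAJ} needs all $N$ queries~\cite{MJM}. General results on parallel
queries~\cite{JMW,CGV} hold up to constant factors, so they do not separate
$N/2$ from $N$.

We begin by showing that $\frac23N$ can be beaten with no adaptivity at all. One
round of $(\frac58+o(1))N$ queries gives zero-sided error $o(1)$
(Theorem~\ref{thm:one}), and $\frac58$ is the right constant
(Theorem~\ref{thm:onelower}). A second round brings the cost down to
$\frac12N+O(N^{2/3})$ (Theorem~\ref{thm:two}).

The main result, Theorem~\ref{thm:main}, is a network with zero-sided error
$\epsilon$ that makes
\[
\floor{N/2}+1\ \text{ queries in }\
O\bigl(\epsilon^{-3}\log^2N\,\log^2(\epsilon^{-1}\log N)\bigr)\ \text{ rounds.}
\]
For constant $\epsilon$ the number of rounds is optimal up to the factor
$(\log\log N)^2$ (Theorem~\ref{thm:rounds}). Unlike the network of~\cite{AIS},
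ours is not exact. It works in the error model of~\cite{HKM}.

Several ingredients come from earlier work. Discarding unequal pairs is the
principle behind~\cite{HKM} and~\cite{AIS}, and the simplest case of our pairing
step is the step of~\cite{AIS}. Deng et al.~\cite{Deng} recently turned that
step into a sequential walk on matchings, which finds the Hamming weight with
two-sided error in $\frac12N+O(N^{1/3})$ queries. Our one- and two-round
networks start from van Dam's state. Our bound on rounds uses an exponentially
weighted potential on a slice, in the manner of Ambainis, \v{S}palek and
de~Wolf~\cite{ASW} and of the multiplicative adversary method~\cite{Spalek}.
The constant $\frac58$ reflects a threshold for polynomials bounded on equally
spaced points that was studied by Rakhmanov~\cite{Rakh}, although we do not use
his theorem.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the model and collects standard tools.
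Section~\ref{sec:few} gives the one- and two-round networks, and
Section~\ref{sec:opt} the network of optimal cost. Lower bounds follow in
Sections~\ref{sec:lowerone} and~\ref{sec:lowermany}.
Section~\ref{sec:open} tabulates the results and lists what remains open. One
concentration estimate is proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

We write bits as $\pm1$. For a string $y$ of length $|y|=n$, let
$s=s(y)=\sum_iy_i$ and $y_S=\prod_{i\in S}y_i$. We set $\MAJ(y)=+1$ if $s\ge0$
and $-1$ otherwise. The input is $x\in\{\pm1\}^N$. For even $N$, appending a
$+1$ reduces the problem to length $N+1$, and fixing one entry to $-1$ yields
the problem of length $N-1$. A {\em slice} is the set of strings with a given
sum. We use Hoeffding's inequality for sampling both with and without
replacement~\cite{Hoeff}.

\subsection{Rounds of queries}

A query maps $\qb{i}$ to $x_i\qb{i}$, where $x_0=1$ is a dummy entry. A {\em
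round} of size $p$ makes $p$ queries in parallel. Equivalently, it maps
$\qb{S,a}$ to $x_S\qb{S,a}$, where $|S|\le p$ and $a$ is workspace. Between
rounds a network may perform any operations that do not depend on $x$. These
include measurements, whose outcomes may determine the size of the next round.
The {\em cost} is the total number of queries. Cost and number of rounds are
both maximized over inputs and outcomes.

After $t$ queries, every unnormalized amplitude is a polynomial in $x$ of degree
at most $t$~\cite{BBCMW}. This has the following well-known consequence.

\begin{lemma}\label{lem:half}
Computing {\MAJ} with zero-sided error $\epsilon<1$ costs at least
$\floor{N/2}+1$.
\end{lemma}
\begin{proof}
Some amplitude of the answer $-1$ is a nonzero polynomial. Write it
multilinearly in the variables $(1-x_i)/2$ and take a monomial of least degree.
The polynomial is nonzero on the input that is $-1$ exactly on the variables of
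this monomial. So the monomial has more than $N/2$ variables.
\end{proof}

\subsection{Sectors}

Give the functions on $\{\pm1\}^n$ the inner product of the uniform
distribution, and identify the monomial $y_S$ with the $n$-qubit vector
$\qb{S}$. {\em Level} $p$ is the span of the monomials of degree $p$. For a
matching $M$ of $j$ disjoint ordered pairs let
$h_M=\prod_{(a,b)\in M}(y_a-y_b)$, and let $H_j$ be the span of these
polynomials. {\em Sector} $j$ is the span of the functions $h\cdot q(s)$ with
$h\in H_j$. Within sector $j$, we write $K_0,\dots,K_{n-2j}$ for the orthonormal
(Krawtchouk) polynomials of a sum of $n-2j$ uniform signs. Thus $K_v$ is the
$v$th elementary symmetric polynomial of those signs, divided by
$\binom{n-2j}{v}^{1/2}$.

The next lemma is standard. Parts (a)--(c) are the harmonic decomposition of the
cube (see~\cite{FM} and~\cite[Appendix B]{LPWY}), and (d) is Schur--Weyl duality
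for qubits.

\begin{lemma}\label{lem:sectors}
The sectors $0\le j\le n/2$ span all functions and are mutually orthogonal on
every slice.
\begin{enumerate}
\item[(a)] $H_j$ is an irreducible representation of the symmetric group, of
dimension $d_j=\binom nj-\binom n{j-1}$.
\item[(b)] The map $h\mapsto hK_v(s)$ is an isometry from $H_j$ onto the
intersection of sector $j$ with level $j+v$. These intersections span the
sector.
\item[(c)] On the slice $s=n-2\ell$, the inner product of $h,h'\in H_j$ is
$\omega_j(s)\langle h,h'\rangle$, where
\[
\omega_j(s)=4^j\binom{n-2j}{\ell-j}\Big/\binom n\ell
=\prod_{i=0}^{j-1}\frac{(n-2i)^2-s^2}{(n-2i)(n-2i-1)} .
\]
Hence $\sum_h|h(y)|^2=d_j\,\omega_j(s(y))$, where $h$ runs over an orthonormal
basis of $H_j$.
\item[(d)] For nonzero $h\in H_j$, the span of $hK_0,\dots,hK_{n-2j}$ is
invariant and irreducible under the operators $U^{\otimes n}$, $U\in SU(2)$.
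\end{enumerate}
\end{lemma}

\subsection{An inequality for differences}

Let $\nabla Q(w)=Q(w+1)-Q(w)$. For $\alpha,\beta\ge0$, a {\em Hahn weight} with
parameters $(\alpha,\beta,J)$ is a positive multiple of
$\binom{w+\alpha}{w}\binom{J-w+\beta}{J-w}$ on $\{0,\dots,J\}$.

\begin{lemma}\label{lem:hahn}
If $\rho$ is such a weight and $Q$ is a polynomial of degree at most $d$, then
\[
\sum_{w=0}^{J-1}\rho(w)(w+\alpha+1)(J-w)\,|\nabla Q(w)|^2
\le d(d+\alpha+\beta+1)\sum_{w=0}^J\rho(w)|Q(w)|^2 .
\]
The reverse inequality holds for every function $Q$ that is $\rho$-orthogonal to
all polynomials of degree less than $d$. The weight on the left is a Hahn weight
with parameters $(\alpha+1,\beta+1,J-1)$.
\end{lemma}
\begin{proof}
After summation by parts, the difference equation of the Hahn
polynomials~\cite[Section 9.5]{KLS} says that the $\rho$-orthogonal polynomials
diagonalize the form on the left. The eigenvalue in degree $i$ is
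$i(i+\alpha+\beta+1)$. The last claim follows from the definition of the weight.
\end{proof}

\section{Computing {\MAJ} in One or Two Rounds}\label{sec:few}

\subsection{The subspace approach}\label{sec:subspace}

Let $N$ be odd, and let $\mu$ be a permutation-invariant distribution on the
sets $S$ of size at most $T$. One round of size $T$ prepares
$\psi_x=\sum_S\sqrt{\mu(S)}\,x_S\qb{S}$, which we regard as the function
$S\mapsto x_S$ in $L^2(\mu)$. Encode $S$ by the string $z$ that is $-1$ exactly
on $S$. Then $\psi_x$ is the monomial $\prod_{i:x_i=-1}z_i$. So the states with
majority $+1$ span the space $V_+$ of polynomials in $z$ of degree less than
$N/2$. Those with majority $-1$ span $V_-=\pi V_+$, where $\pi=z_1\cdots z_N$.
Let $\gamma(x)$ be the length of the projection of $\psi_x$ on the space of the
opposite majority.

We separate the two spaces by the usual Jordan basis method~\cite{BFH}.

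\begin{lemma}\label{lem:usd}
Some measurement is never wrong and gives up on each $x$ with probability at
most $\gamma(x)$. Conversely, if a measurement has zero-sided error $\epsilon$,
then $\gamma(x)^2\le\epsilon$ for all $x$, and
$|\langle\psi_x,\psi_y\rangle|\le\epsilon$ whenever $x$ and $y$ have different
majorities.
\end{lemma}
\begin{proof}
By Jordan's lemma, the space is an orthogonal sum of blocks of dimension at most
two that are invariant under the projections on $V_+$ and $V_-$. Measure the
block. A two-dimensional block is spanned by unit vectors $v_\pm\in V_\pm$ with
overlap $c<1$. There we use the operators
$E_\pm=(I-v_\mp v_\mp^*)/(1+c)$, which give up with probability $c$. In a
one-dimensional block we give up if it lies in both spaces ($c=1$) and answer
otherwise ($c=0$). In total we give up with probability
$\E c\le(\E c^2)^{1/2}=\gamma(x)$.

Conversely, the operator $E_\pm$ of a measurement that is never wrong
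annihilates $V_\mp$. It is therefore at most the projection on $V_\mp^\perp$,
which gives the first bound. Also
$\langle\psi_x,\psi_y\rangle=\langle\psi_x,(I-E_+-E_-)\psi_y\rangle$, and
Cauchy--Schwarz gives the second.
\end{proof}

\subsection{The one-round algorithm}

If $\mu$ were uniform on all sets, $V_+$ and $V_-$ would be orthogonal. We show
that they remain nearly so when the sets larger than about $\frac58N$ are
removed, provided that every remaining size is given a little extra weight.

\begin{theorem}\label{thm:one}
For every fixed $\delta>0$, a one-round network of cost at most
$(\frac58+\delta)N$ computes {\MAJ} with zero-sided error
$\exp(-\Omega(N^{1/4}))$.
\end{theorem}

We may assume that $N$ is odd and large and that $\delta\le\frac18$. Put
$T=\floor{(\frac58+\delta)N}$, $\Delta=T-N/2$ and $D=\floor{N^{2/3}}$, and let
$B_n(w)=2^{-n}\binom nw$. The constant $\frac58$ enters through the following
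estimate.

\begin{lemma}\label{lem:smooth}
Let $0\le j<N-T$, $n=N-2j$, $J=T-j$ and $\omega(w)=B_n(w)/B_N(w+j)$. Suppose
that $\deg Q\le n/2$ and $\sum_{w=0}^J\omega(w)|Q(w)|^2\le\exp(O(N^{1/4}))$.
Then
\[
2^{-D}|\nabla^DQ(w)|\le\exp(-\Omega(N^{2/3}))
\qquad\text{for all integers $w$ with }|w-n/2|\le2D .
\]
\end{lemma}
\begin{proof}
Note that $J=n/2+\Delta$ and $n>2\Delta>N/4$. Let $\beta=2j\Delta/n$. Let $\rho$
be the Hahn weight with parameters $(j,\beta,J)$ that agrees with $\omega$ at
$w_0=(n+1)/2$. We have
\[
\frac{\rho(w+1)}{\rho(w)}=\frac{1+j/(w+1)}{1+\beta/(J-w)},\qquad
\frac{\omega(w+1)}{\omega(w)}=\frac{1+j/(w+1)}{1+j/(n-w)} .
\]
The first ratio is at least the second for $w\le n/2$, and at most the second
for $w\ge n/2$. Hence $\rho\le\omega$. For $|w-n/2|\le2D$ the first ratio is
$1+O(D/N)$. Since $\omega(w_0)=\omega_j(-1)\ge1$, we get
$\rho(w)\ge\exp(-O(N^{1/3}))$ in that range.

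Apply Lemma~\ref{lem:hahn} $D$ times. Each application lowers the degree by one,
raises $\alpha$ and $\beta$ by one, and contributes a factor of at most
\[
\frac n2\Bigl(\frac n2+j+\beta+1\Bigr)
=\frac{N^2}4-j\Bigl(\frac N2-\Delta\Bigr)+\frac n2\le\frac{N^2}4+N .
\]
The final weight is $\rho(w)\prod_{i<D}(w+j+i+1)(J-i-w)$. For $|w-n/2|\le2D$,
each term of this product is $(1+o(1))N\Delta/2$. Keeping a single summand on
the left, we find
\[
4^{-D}|\nabla^DQ(w)|^2\le\exp(O(N^{1/3}))
\Bigl((1+o(1))\frac{N}{8\Delta}\Bigr)^{D}.
\]
The lemma follows because $N/(8\Delta)\to1/(1+8\delta)<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $\mu_1$ be uniform on the sets of size at most $T$. Let $\mu_2$ choose a
size uniformly from $\{0,\dots,T\}$ and then a uniform set of that size. Take
$\mu=(1-\zeta)\mu_1+\zeta\mu_2$ with $\zeta=\exp(-N^{1/4})$. By
Lemma~\ref{lem:usd}, it is enough to prove
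\[
|\E_\mu[\chi\pi f]|\le\exp(-\Omega(N^{1/4}))
\]
for every monomial $\chi$ of degree $k<N/2$ and every polynomial $f$ of degree
less than $N/2$ with $\E_\mu|f|^2=1$. The part $\zeta\mu_2$ contributes at most
$\sqrt\zeta$. Up to a factor $2$, what remains is the uniform expectation
$\E[\mathbf 1_{|S|\le T}\,\chi\pi f]$, and we know that
$\E[\mathbf 1_{|S|\le T}|f|^2]\le2$.

Write $\chi=\sum_{j\le k}h_jK_{k-j}$ with $h_j\in H_j$. By symmetry among the
monomials of degree $k$, $\|h_j\|^2=d_j/\binom Nk$. We distinguish three kinds
of terms.

First suppose $j\ge N-T$. Then $h_j$ vanishes for $|S|>T$, so the indicator may
be dropped. The term contributes zero, because $\pi f$ lies in the levels above
$N/2$.

Next consider the terms with $j<N-T$ and $j<k-N^{1/4}$. Their total squared norm
is $\binom N{j^*}/\binom Nk$, where $j^*$ is the largest such $j$. Since
$j^*<3N/8$, this is $\exp(-\Omega(N^{1/4}))$. Cauchy--Schwarz disposes of them.

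Finally suppose $j<N-T$ and $u=k-j\le N^{1/4}$. Use the notation of
Lemma~\ref{lem:smooth}, with $w=|S|-j$. Expand $f$ using an orthonormal basis of
$H_j$ that contains $h_j/\|h_j\|$, and let $Q(w)$ be the coefficient of that
vector. Then $\deg Q<n/2$. Lemma~\ref{lem:sectors}(c) and $\mu\ge\zeta\mu_2$
give
\[
\sum_{w\le J}\omega(w)|Q(w)|^2\le(N+1)/\zeta .
\]
The term contributes at most $|\sum_{w\le J}(-1)^wc(w)Q(w)|$, where
$c(w)=B_n(w)K_u(n-2w)$. The generating function of $c$ is
\[
\sum_wc(w)t^w=\binom nu^{1/2}\Bigl(\frac{1-t}2\Bigr)^u
\Bigl(\frac{1+t}2\Bigr)^{n-u}.
\]
So $c$ is a convolution $c'*B_D$ with $|c'|\le N^{u/2}B_{n-D}$. Split
$c'=c_1+c_2$, where $c_1$ is the restriction of $c'$ to $|w-n/2|\le2D$.

The sequence $c_1*B_D$ is supported in $[0,J]$, and it contributes
\[
\Bigl|\sum_w(-1)^wc_1(w)2^{-D}\nabla^DQ(w)\Bigr|
\le N^{u/2}\exp(-\Omega(N^{2/3}))
\]
by Lemma~\ref{lem:smooth}. The sequence $c_2*B_D$ vanishes for $|w-n/2|\le D$
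and is bounded by $N^{u/2}B_n$. Since $B_n^2/\omega\le B_n$, Cauchy--Schwarz and
Hoeffding's inequality bound its contribution by
\[
N^{u/2}\Bigl(\frac{N+1}\zeta\sum_{|w-n/2|>D}B_n(w)\Bigr)^{1/2}
=\exp(-\Omega(N^{1/3})).
\]
Summing over $j$ completes the proof.
\end{proof}

\subsection{The two-round algorithm}

On nearly balanced strings, van Dam's state can be used with zero-sided error at
a cost close to $N/2$. A preliminary round lets us make any input nearly
balanced.

\begin{lemma}\label{lem:count}
For $0<G<N/10$ there is a one-round network of cost $\ceil{N/2+5G}$ that either
returns $s(x)$ or gives up. If $|s(x)|\le5G$, it gives up with probability at
most $\exp(-12G^2/N)$.
\end{lemma}
\begin{proof}
Let $T=\ceil{N/2+5G}$ and $\phi_x=2^{-N/2}\sum_Sx_S\qb{S}$. As a function,
$\phi_x$ is the normalized indicator of $x$. Prepare the normalized truncation
of $\phi_x$ to $|S|\le T$. Measure the projection $P$ on the sectors $j\ge N-T$,
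and give up if the outcome is negative. These sectors lie in the levels up to
$T$, so we obtain $P\phi_x$ with probability at least $\|P\phi_x\|^2$.

Sectors are closed under multiplication by functions of $s$. Hence $P\phi_x$ is
supported on the slice of $x$, and a measurement in the basis $\{\phi_y\}$
reveals $s(x)$. Let $|s(x)|\le 5G$ and $k=(N-|s(x)|)/2$. The functions on the
slice form a copy of $H_0\oplus\dots\oplus H_k$, so by symmetry
\[
1-\|P\phi_x\|^2=\binom N{N-T-1}\Big/\binom Nk\le\prod_{i=N-T}^k\frac{2i}N .
\]
At least $5G/2$ of the factors are at most $1-5G/N$.
\end{proof}

\begin{theorem}\label{thm:two}
For $0<\epsilon<1$, a two-round network of cost
$\frac12N+O(N^{2/3}\log^{1/3}(2/\epsilon))$ computes {\MAJ} with zero-sided
error $\epsilon$.
\end{theorem}
\begin{proof}
Let $\lambda=\ln(6/\epsilon)$ and $G=2N^{2/3}\lambda^{1/3}$. If $G\ge N/10$,
read the whole input. Otherwise sample $\ceil G$ entries. This gives an estimate
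$\hat s$ with $|\hat s-s|\le G$, except with probability $2e^{-4\lambda}$. If
$|\hat s|\le4G$, apply Lemma~\ref{lem:count} to $x$.

Suppose $\hat s>4G$; the other case is symmetric. Keep each entry independently
with probability $(N+3G)/(N+\hat s)$, and otherwise replace it by the constant
$-1$. Given a good estimate, the new sum has its mean in $[2G,4G]$. Since
$G^2/N\ge8\lambda$, it lies in $[G,5G]$ except with probability
$2e^{-4\lambda}$. Apply Lemma~\ref{lem:count} to the new string. Answer $+1$ if
it returns a positive sum, and give up otherwise. The replacement cannot raise
the sum, so the answer is never wrong. We give up with probability at most
$5e^{-4\lambda}\le\epsilon$.
\end{proof}

\section{Computing {\MAJ} at Optimal Cost}\label{sec:opt}

At cost $\floor{N/2}+1$ there are no spare queries with which to estimate the
sum or its sign. Both must be learned from queries that also shorten the string.
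Section~\ref{sec:pair} gives a round that removes many pairs when the sum is
small, and Section~\ref{sec:stage} estimates $|s|$ from such rounds.
Section~\ref{sec:confirm} keeps the sum small once its sign is known, and
Section~\ref{sec:split} finds the sign.

Throughout, a working string consists of input entries and known constants. When
a subroutine gives up, the whole algorithm does.

\subsection{The parallel-pairing step}\label{sec:pair}

\begin{lemma}\label{lem:pair}
Let $y$ have even length $n$ and sum $s$, and let $1\le p\le n/2$ and $g\ge0$.
There is a procedure ${\rm PAIR}(y,p,g)$, using one round of size $p$, that does
one of the following:
\begin{itemize}
\item it is {\em quiet}, and returns $p$ disjoint pairs of unequal entries;
\item it {\em signals} some $b\in\{\pm1\}$, and returns $p-1$ such pairs;
\item it gives up.
\end{itemize}
It signals $b$ with probability $\kappa(s+bg)^2/2$, where $\kappa$ does not
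depend on $b$. In particular, the signal $b$ proves that $s\ne-bg$.

If $p=1$, it never gives up and $\kappa=1/(n^2+g^2)$. If
$\lambda=p/n+p(s^2+g^2)/n^2$ is below a suitable absolute constant, then
$\kappa=(1+O(\lambda))p/n^2$ and it gives up with probability $O(\lambda^2)$.
\end{lemma}
\begin{proof}
Put $n'=n-2p+2$ and $\tau=g^2p/(n'(n-p+1))$. Prepare the unit vector
\[
\Bigl((1+\tau)\binom np\Bigr)^{-1/2}
\Bigl(\sum_{|S|=p}y_S\qb{S}+\frac g{\sqrt{n'}}\sum_{|S|=p-1}y_S\qb{S}\Bigr).
\]
Consider three mutually orthogonal spaces: $H_p$, and for $b=\pm1$ the image of
$H_{p-1}$ under the isometry $h\mapsto h(K_1+b)/\sqrt2$. In each, take the
vectors that come from the polynomials $h_M$. By Schur's lemma, their rank-one
projections sum to a multiple of the projection on the space. After rescaling,
they define a measurement with outcomes $M$ and $(M,b)$. On the orthogonal
complement of the three spaces we give up. For $p=1$ the three spaces fill
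levels $0$ and $1$, so this does not happen.

The amplitude of $M$ is proportional to $h_M(y)$, and that of $(M,b)$ to
$h_M(y)(s+bg)$. So every pair returned is unequal. Lemma~\ref{lem:sectors}(c)
gives
\[
\Pr[\text{quiet}]=\frac{d_p\,\omega_p(s)}{(1+\tau)\binom np},\qquad
\kappa=\frac{d_{p-1}\,\omega_{p-1}(s)}{(1+\tau)\,n'\binom np}.
\]
For $p=1$ this is the stated value of $\kappa$. For small $\lambda$ we have
\[
\frac{d_p}{\binom np}=1-\frac pn+O(\lambda^2),\quad
\omega_p(s)=1+\frac pn-\frac{ps^2}{n^2}+O(\lambda^2),\quad
\tau=\frac{pg^2}{n^2}+O(\lambda^2).
\]
The terms $p/n$ cancel, so
$\Pr[\text{quiet}]=1-p(s^2+g^2)/n^2+O(\lambda^2)$. Likewise
$d_{p-1}/\binom np=(1+O(\lambda))p/n$ and $\omega_{p-1}(s)=1+O(\lambda)$, which
gives the estimate for $\kappa$. The two signals together have probability
$\kappa(s^2+g^2)$, and this leaves $O(\lambda^2)$.
\end{proof}

For $y$ of odd length, define ${\rm REDUCE}(y,p)$ as follows. Set one entry
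aside, run ${\rm PAIR}$ with $g=0$ on the others, and delete the pairs it
returns. After a signal, also delete the entry set aside and one more entry.

This always shortens $y$ by $2p$, and it changes the sum only after a signal, by
at most $2$. It also preserves the majority. Indeed, a signal shows that the
even part has a sum of absolute value at least $2$, and adding or removing one
entry does not change the sign of such a sum.

Let ${\rm FINISH}(y)$ repeat ${\rm REDUCE}(y,1)$ until one entry is left and
then query that entry. This is essentially the exact algorithm of~\cite{AIS}.

\subsection{Stages}\label{sec:stage}

Fix $\eta\in(0,\frac1{100}]$ and integers $L\ge C_0\eta^{-2}$ and $R\ge L^2$,
where $C_0$ is a large absolute constant. We write $\xi$ for any quantity of the
form $O(L^2/R+\exp(-\Omega(\eta^2L)))$ with absolute implied constants.

A stage works with a presumed bound $\sigma$ on $|s|$. Call $(n,\sigma)$ {\em
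admissible} if
\[
L^2\le\sigma\le n\qquad\text{and}\qquad 8Ln\le\sigma^2 .
\]
For $y$ of odd length $n$, ${\rm STAGE}(y,\sigma)$ divides
$t=\ceil{Ln^2/\sigma^2}$ queries as evenly as possible among $\min(t,R)$ calls
of ${\rm REDUCE}$. Admissibility gives $t\le n/6$, so at least $2n/3$ entries
survive. Suppose the $i$th call has size $p_i$ and passes $n_i$ entries to
${\rm PAIR}$. These numbers do not depend on the outcomes. If there are $Z$
signals in all, the stage returns
\[
\hat s=\sqrt{Z/V},\qquad\text{where }V=\sum_ip_i/n_i^2 .
\]

\begin{lemma}\label{lem:stage}
Suppose $(|y|,\sigma)$ is admissible and $|s(y)|\le\sigma$. Except with
probability $\xi$, the stage does not give up, and the sum $s'$ at its end
satisfies $|s'|\le1.01\sigma$ and $|\hat s^2-s'^2|\le\eta\sigma^2$.
\end{lemma}

The proof is in the Appendix. We use two consequences of its conclusion:
\begin{align}
\hat s\le\sigma/2&\ \Longrightarrow\ |s'|\le0.51\sigma,\label{eq:small}\\
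\hat s>\sigma/2&\ \Longrightarrow\ 0.48\sigma\le|s'|\le1.01\sigma
\ \text{ and }\ \bigl|\hat s-|s'|\bigr|\le2\eta\sigma.\label{eq:large}
\end{align}

\subsection{Confirming a guess}\label{sec:confirm}

Suppose we believe that the majority is $b$. We may then overwrite entries by
$-b$, for if the new string has majority $b$, so does the old one. The procedure
${\rm CONFIRM}$ of Figure~\ref{fig:alg} does this whenever the sum appears
large.

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.92\textwidth}
\begin{tabbing}
\quad\=\quad\=\quad\=\kill
\underline{subroutine:} ${\rm CONFIRM}(y,b)$\\
\>$\sigma\leftarrow|y|$\\
\>{\bf while} $\sigma\ge L^2$\\
\>\>$\hat s\leftarrow{\rm STAGE}(y,\sigma)$\\
\>\>{\bf if} $\hat s>\sigma/2$ {\bf then} overwrite a random set of
$\floor{\sigma/8}$ entries of $y$ by $-b$\\
\>\>$\sigma\leftarrow\min(0.95\sigma,|y|)$\\
\>{\bf if} ${\rm FINISH}(y)\ne b$ {\bf then} give up\\[1ex]
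\underline{subroutine:} ${\rm SPLIT}(y,\sigma,\hat s)$\\
\>$n\leftarrow|y|$;\quad $t\leftarrow\ceil{Ln^2/(4\sigma^2)}$\\
\>$g\leftarrow$ the largest even integer not exceeding $\hat s/4-3\eta\sigma$\\
\>$A\leftarrow$ a random set of $2\floor{n/8}$ entries of $y$;\quad
$B\leftarrow$ the other entries\\
\>divide $t$ queries evenly among $\min(t,R)$ calls ${\rm PAIR}(A,\cdot,g)$\\
\>make these calls, deleting the returned pairs, until the first signal $b$\\
\>{\bf if} there is no signal, or $|A|<g+2$ {\bf then} give up\\
\>delete $g+1$ more entries from $A$;\quad append $g-2$ entries $-b$ to $B$\\
\>${\rm CONFIRM}(A,b)$;\quad ${\rm CONFIRM}(B,b)$;\quad return $b$\\[1ex]
\underline{algorithm:} ${\rm MAIN}(y)$, for $|y|$ odd\\
\>$\sigma\leftarrow|y|$\\
\>{\bf while} $\sigma\ge L^2$\\
\>\>$\hat s\leftarrow{\rm STAGE}(y,\sigma)$\\
\>\>{\bf if} $\hat s>\sigma/2$ {\bf then} return ${\rm SPLIT}(y,\sigma,\hat s)$\\
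\>\>$\sigma\leftarrow\min(0.95\sigma,|y|)$\\
\>return ${\rm FINISH}(y)$
\end{tabbing}
\end{minipage}}
\caption{The parallel-pairing algorithm}\label{fig:alg}
\end{figure}

\begin{lemma}\label{lem:confirm}
Let $y$ have odd length at most $N$. Then ${\rm CONFIRM}(y,b)$ makes at most
$(|y|+1)/2$ queries in $O(R\log N+L^3)$ rounds. If $\MAJ(y)\ne b$, it always
gives up. If $\MAJ(y)=b$, it gives up with probability at most $\xi\log N$.
\end{lemma}
\begin{proof}
Each query but the last shortens the string by two, which gives the cost. No
step can turn the majority from $-b$ to $b$, so a false guess is never
confirmed.

We claim that $\sigma\le|y|$ and $8L|y|\le\max(\sigma^2,L^4)$ at every test of
the loop condition. This is clear whenever $\sigma=|y|$, since $L\ge8$.
Otherwise a stage has just ended. If $\gamma\le\frac18$ was the value of
$L|y|/\sigma^2$ before it, the new value is at most
$\gamma(1-2\gamma)/0.95^2<\frac18$. This proves the claim. So every stage is
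admissible, and ${\rm FINISH}$ receives at most $L^3$ entries. There are
$O(\log N)$ stages, which bounds the number of rounds.

Now let the guess be right. We show that $0<bs\le\sigma$ survives each iteration
except with probability $\xi$. If $\hat s\le\sigma/2$, this follows
from~(\ref{eq:small}). Otherwise $0.48\sigma\le bs'\le1.01\sigma$
by~(\ref{eq:large}). Overwriting lowers $bs'$ by at most $\sigma/4$, so it stays
positive. More than half of the entries equal $b$. Hence, except with
probability $\exp(-\Omega(\sigma))$, at least $\sigma/20$ of them are
overwritten, and $bs'$ drops to at most $0.91\sigma$.
\end{proof}

\subsection{The parallel-pairing algorithm}\label{sec:split}

The algorithm ${\rm MAIN}$ needs no guess as long as the sum appears small. When
the sum first appears large, we know its absolute value accurately. Then
${\rm SPLIT}$ calls ${\rm PAIR}$ on a part $A$ of the string, with $g$ just below
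$|s(A)|$. A signal now almost surely names the sign. It also excludes one value
of $s(A)$, and this pays for the query that returned no pair.

\begin{lemma}\label{lem:split}
When called by ${\rm MAIN}$ on a string of length $n$, ${\rm SPLIT}$ is never
wrong and makes at most $(n+1)/2$ queries in $O(R\log N+L^3)$ rounds. If the
conclusion of~(\ref{eq:large}) holds, it gives up with probability at most
$\xi\log N+O(\eta^2)$.
\end{lemma}
\begin{proof}
The stages of ${\rm MAIN}$ are admissible, by the argument for
Lemma~\ref{lem:confirm}. So $L^2\le\sigma\le3n/2$ and $8Ln\le\sigma^2$. It
follows that $t=\Theta(Ln^2/\sigma^2)$ and $t\le n/32+1$, and that $A$ keeps at
least $n/6$ entries during the calls of ${\rm PAIR}$. Also
$g\ge\sigma/12\ge2$. Let $s_A$ and $s_B$ be the initial sums of $A$ and $B$.
Deleting pairs does not change $s_A$.

Suppose $b$ is returned. The first confirmation shows that
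$bs_A\ge1-(g+1)=-g$, and the signal shows that $bs_A\ne-g$. Both numbers are
even, so $bs_A\ge2-g$. The second confirmation shows that $bs_B\ge g-1$. Hence
$b(s_A+s_B)\ge1$, and the answer is right.

If the calls of ${\rm PAIR}$ use $q$ queries and end with a signal, they delete
$2(q-1)$ entries. The two strings to be confirmed then have odd lengths with
total $n-2q-1$. So the cost is at most $q+(n-2q+1)/2=(n+1)/2$. The bound on
rounds follows from Lemma~\ref{lem:confirm}.

Now assume the conclusion of~(\ref{eq:large}), and by symmetry let $s'>0$. Since
$\sigma^2/n\ge8L$, Hoeffding's inequality gives $|s_A-s'/4|\le\eta\sigma$ except
with probability $\xi$. In that case
\[
\eta\sigma\le s_A-g\le5\eta\sigma\qquad\text{and}\qquad s_B\ge s_A .
\]
Apply Lemma~\ref{lem:pair}. A call of size $p\ge2$ has $p\le2t/R$ and hence
$\lambda=O(L/R)$. So the probability that some call gives up is $O(L^2/R)$. A
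call of size $p$ signals with probability $\Omega(p\sigma^2/n^2)$, so all calls
are quiet with probability $\exp(-\Omega(L))$. The first signal is $-1$ with
probability at most $(s_A-g)^2/(s_A+g)^2=O(\eta^2)$. If it is $+1$, then
$|A|\ge s_A\ge g+2$, and both strings passed to ${\rm CONFIRM}$ have positive
sums. Lemma~\ref{lem:confirm} finishes the proof.
\end{proof}

\begin{theorem}[Main Result]\label{thm:main}
For every $N\ge2$ and $0<\epsilon\le\frac12$, {\MAJ} can be computed with
zero-sided error $\epsilon$ by a network of cost $\floor{N/2}+1$ that uses
\[
O\bigl(\epsilon^{-3}\log^2N\,\log^2(\epsilon^{-1}\log N)\bigr)
\]
rounds. The network can also report ties.
\end{theorem}
\begin{proof}
Take $\eta=c\sqrt\epsilon$,
$L=\ceil{C\eta^{-2}\log(\epsilon^{-1}\log N)}$ and
$R=\ceil{C\epsilon^{-1}L^2\log N}$, with $c$ small and $C$ large. Logarithms
written $\log$ are binary.

For odd $N$, run ${\rm MAIN}(x)$. Its stages preserve the majority and remove two
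entries per query. With Lemma~\ref{lem:split}, this shows that the algorithm is
never wrong and costs at most $(N+1)/2$. By~(\ref{eq:small}), each iteration that
does not call ${\rm SPLIT}$ preserves $|s|\le\sigma$, except with probability
$\xi$. So the algorithm gives up with probability at most
$\xi\log N+O(\eta^2)\le\epsilon/2$.

The number of rounds is $O(R\log N+L^3)$. If $\epsilon\ge1/N$, then
$L=O(\epsilon^{-1}\log N)$, so $L^3=O(R)$ and we have the stated bound. If
$\epsilon<1/N$, that bound exceeds the number of queries.

For even $N$, follow the schedule of ${\rm MAIN}$ with ${\rm PAIR}(y,p,0)$ in
place of ${\rm REDUCE}(y,p)$. Delete the returned pairs, end with calls of size
one, and stop at the first signal. Until then the sum does not change. By
Lemma~\ref{lem:pair}, a stage that starts with $|s|\le\sigma$ gives up with
probability $O(L^2/R)$. If moreover $|s|>\sigma/2$, it is entirely quiet with
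probability $\exp(-\Omega(L))$. So this phase maintains $|s|\le\sigma$ and does
not give up, except with probability $\xi\log N\le\epsilon/2$.

If the string becomes empty without a signal, report a tie. A signal after $q$
queries leaves $N-2q+2$ entries with a nonzero sum. Delete one of them and run
${\rm MAIN}$ on the rest. The total cost is at most $q+(N-2q+2)/2=N/2+1$.
\end{proof}

\section{Lower Bounds for One Round}\label{sec:lowerone}

Nearly balanced inputs force a one-round network to use sets of size about
$N/2$. To certify the unanimous input with such a state, it needs a further
$N/8$ queries.

\begin{theorem}\label{thm:onelower}
For $\epsilon\le\frac1{100}$, a one-round network that computes {\MAJ} with
zero-sided error $\epsilon$ has cost at least $(\frac58-\sqrt\epsilon-o(1))N$.
\end{theorem}
\begin{proof}
We may assume that $N=2m+1$ and that the cost $T$ is at most $\frac58N$. Permute
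the input at random and defer all measurements. Up to an isometry, the state
after the round then has the form of Section~\ref{sec:subspace}. Let $a_\ell$ be
the probability under $\mu$ that $|S|=\ell$.

Apply Lemma~\ref{lem:usd} to inputs with sums $3$ and $-1$ that differ in two
places. This gives $|\E_\mu z_1z_2|\le\epsilon$, and so
$\E_\mu(1-2|S|/N)^2\le\epsilon+1/N$. By Markov's inequality,
\[
\sum_{\ell\ge\ell_0}a_\ell\ge\tfrac34,\qquad\text{where }
\ell_0=\bigl(\tfrac12-\sqrt{\epsilon+1/N}\bigr)N .
\]

The state of the all-ones input is the constant function $1$. Its projection
$\phi$ on $V_-^\perp$ depends only on $|S|$. It satisfies $\|\phi\|_\mu\le1$,
and $\|\phi-1\|_\mu\le\sqrt\epsilon$ by Lemma~\ref{lem:usd}. Let
$D=\floor{N^{2/3}}$ and $\ell_1=\ell_0-D$, and put
\[
v(\ell)=(-1)^\ell a_\ell\,\phi(\ell)\,(\ell/\ell_1)^D\qquad(0\le\ell\le T).
\]
We have $\sum_{\ell\le\ell_1}|v(\ell)|\le1$, whereas
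$\sum_{\ell\ge\ell_0}|v(\ell)|\ge(\frac34-\sqrt\epsilon)(\ell_0/\ell_1)^D
=\exp(\Omega(N^{1/3}))$. So all but a fraction $o(1)$ of $\sum|v(\ell)|^2$ comes
from $\ell>\ell_1$.

Since $\phi\perp V_-$, the sequence $v$ is orthogonal, with constant weight, to
all polynomials of degree at most $m-D$. Lemma~\ref{lem:hahn} with
$\alpha=\beta=0$ yields
\[
(m-D)^2\sum_\ell|v(\ell)|^2\le\sum_{\ell<T}(\ell+1)(T-\ell)|\nabla v(\ell)|^2
\le\sum_\ell\bigl(4\ell(T-\ell)+2T\bigr)|v(\ell)|^2 .
\]
For large $N$ we have $\ell_1\ge T/2$, so $\ell(T-\ell)$ decreases beyond
$\ell_1$. Therefore
\[
N^2/4-o(N^2)\le4\ell_1(T-\ell_1)\le2N(T-\ell_1),
\]
and $T\ge\ell_1+N/8-o(N)$.
\end{proof}

\section{Lower Bounds for Several Rounds}\label{sec:lowermany}

Lemma~\ref{lem:pair} allows a loss of order $(p/n)^2$ even on a balanced string.
We now show that a loss of this kind is unavoidable. If $r$ rounds each shrink
the string by the same factor, then $p/n$ is about $(\log N)/r$, and the losses
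add up to about $(\log^2N)/r$. The following theorem makes this precise for
arbitrary networks.

\begin{theorem}\label{thm:rounds}
Fix $\epsilon<1$. Suppose an $r$-round network of cost at most
$\floor{N/2}+1+\Delta$ computes {\MAJ} with zero-sided error $\epsilon$.
\begin{enumerate}
\item[(a)] If $\Delta$ is bounded by a constant, then $r=\Omega(\log^2N)$.
\item[(b)] In general, $\Delta+1=\Omega(N^{1/(6r+7)})$.
\end{enumerate}
\end{theorem}

At the price of raising $\Delta$ by one, assume that $N=2m+1$. Add a last round
of dummy queries, so that every branch of outcomes makes exactly $T=m+1+\Delta$
queries.

\subsection{The lag of a computation}

Run the network on the uniform superposition of the inputs with $s=1$. The
unnormalized state $\Psi$ of a branch is then a vector-valued function on this
slice. Let $\Pi_j$ be the projection on the restriction of $H_j$ to the slice,
with $\Pi_j=0$ unless $0\le j\le m$.

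After $t$ queries, we say that $\Pi_j\Psi$ has {\em lag} $t-j$. The lag is
initially zero. A round of size $p$ raises degrees, and therefore $j$, by at
most $p$. Operations between rounds commute with every $\Pi_j$. So the lag never
decreases. The first lemma says that it must nevertheless stay small.

\begin{lemma}\label{lem:lag}
Let $W=\ceil{(8\Delta+4)/(1-\epsilon)}+\Delta$. At the end, the components of lag
at most $W$ have squared norm at least $(1-\epsilon)/2$, summed over all
branches.
\end{lemma}
\begin{proof}
Expand each amplitude of the answer $+1$ as $\sum_j\sum_hh\cdot q(s)$, where $h$
runs over an orthonormal basis of $H_j$ and each coefficient $q$ has degree at
most $T-j$. Let $A_j(s)=\omega_j(s)\sum|q(s)|^2$, summed over all these
amplitudes and all $h$ in the basis of $H_j$. Then $\sum_jA_j(s)$ is the average
probability of answering $+1$ on the slice $s$.

Put $a=m-j$ and $s=2k+1$. Since the network is never wrong, each $q$ in sector
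$j$ vanishes at $k=-1,\dots,-(a+1)$. It is therefore $\binom{k+a+1}{a+1}$ times a
polynomial of degree at most $\Delta$. For $0\le k\le a$,
Lemma~\ref{lem:sectors}(c) gives
\[
\frac{\omega_j(2k+1)}{\omega_j(1)}\ge\binom{2a+1}{a-k}\Big/\binom{2a+1}{a}
=\binom ak\Big/\binom{k+a+1}{k}.
\]
Hence there is a nonnegative polynomial $F$ of degree at most $2\Delta$ with
$F(0)=A_j(1)$ and
\[
\binom ak\binom{k+a+1}kF(k)\le A_j(2k+1)\le1\qquad(0\le k\le a).
\]
Let $D=2\Delta+1$, so that $\nabla^DF=0$. For $a\ge2D$ we obtain
\[
A_j(1)\le\sum_{k=1}^D\binom DkF(k)
\le\frac1{a+2}\sum_{k\ge1}\Bigl(\frac Da\Bigr)^k\le\frac{2D}{a(a+1)} .
\]
Let $a_0=\ceil{4D/(1-\epsilon)}$. The sum of these bounds over $a\ge a_0$ is
$2D/a_0\le(1-\epsilon)/2$. As $\sum_jA_j(1)\ge1-\epsilon$, the sectors with
$a<a_0$ carry at least $(1-\epsilon)/2$. Their lag is $a+1+\Delta\le W$.
\end{proof}

The second lemma limits how well a large round can keep the lag small.

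\begin{lemma}\label{lem:transfer}
Let $0\le j\le j'\le m$, $n=N-2j$ and $n'=N-2j'$. Let $|S|\le p\le n$ and
$u=j+p-j'\ge0$. Then multiplication by $x_S$ on the slice $s=1$ satisfies
\[
\|\Pi_{j'}\,x_S\,\Pi_j\|^2\le(u+1)\frac{\sqrt{(n+1)(n'+1)}}{n-p+1}.
\]
\end{lemma}
\begin{proof}
We first work on the whole cube. Let $h\in H_j$ be a unit vector, and let $F_v$
be the part of $x_Sh$ in level $j'+v$, for $0\le v\le\min(u,n')$. Write its
component in sector $j'$ as $h_vK_v$. Every monomial $x_U$ of $F_v$ has
$|U\triangle S|=j$ and $|U|=j'+v$. These two conditions determine
$\ell=|U\setminus S|$, and $\ell\le j$. So $F_v=PF_v$, where $P$ projects the
qubits outside $S$ on their level $\ell$.

Let $\bar P$ be the average of $P$ under conjugation by $SU(2)$. Decompose the
qubits outside $S$ into the irreducible spaces of Lemma~\ref{lem:sectors}(d). On
such a space in sector $i$, the projection $P$ has rank at most one, and rank
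zero if $i>\ell$. The space has dimension $N-|S|-2i+1$. By Schur's lemma,
$\|\bar P\|\le1/(n-p+1)$.

A unit vector $G=h'K_v$ with $h'\in H_{j'}$ lies in an invariant space of
dimension $n'+1$. If $P'$ is the projection on that space, then
\[
\|PG\|^2\le\Tr(P'P)=\Tr(P'\bar P)\le\frac{n'+1}{n-p+1}.
\]
Since $\langle G,F_v\rangle=\langle PG,F_v\rangle$ and $\sum_v\|F_v\|^2\le1$, we
conclude that $\sum_v\|h_v\|^2\le(n'+1)/(n-p+1)$.

Now restrict to the slice, where $\Pi_{j'}(x_Sh)=\sum_vK_v(1)h_v$. With
$n'=2a+1$, the coefficients of $(1+t)^{a+1}(1-t)^a$ give
$K_v(1)^2=\binom a{\floor{v/2}}^2/\binom{2a+1}v\le1$. By Cauchy--Schwarz and
Lemma~\ref{lem:sectors}(c), the squared operator norm is at most
\[
(u+1)\,\frac{n'+1}{n-p+1}\cdot\frac{\omega_{j'}(1)}{\omega_j(1)} .
\]
The last ratio is the product of $(k+1)/k$ over $k=n,n-2,\dots,n'+2$. As
$(k+1)/k\le\sqrt{(k+1)/(k-1)}$, it is at most $\sqrt{(n+1)/(n'+1)}$.
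\end{proof}

\subsection{Counting rounds}

\begin{proof}[Proof of Theorem~\ref{thm:rounds}]
For $z\in\{\frac12,1\}$, give a branch that has made $t$ queries the potential
\[
\Phi_z=\sum_{w=0}^Wz^{2w}\|\Pi_{t-w}\Psi\|^2 .
\]
It starts at $1$, and operations between rounds preserve its sum over the
branches. By Lemma~\ref{lem:lag}, the final sum is at least
$z^{2W}(1-\epsilon)/2$.

Let $\nu(t)=N-2t+2W$, so that $\nu(0)\ge N$ and $W\le\nu(T)\le2W$. Consider a
round of size $p\ge1$ made after $t$ queries. Put $\nu=\nu(t)$, $\nu'=\nu-2p$
and $\theta=\ln(\nu/\nu')$. Along every branch the values of $\theta$ add up to
the same number $\Lambda\ge\ln(N/2W)$.

Let $\mathcal O$ be the unitary operator of the round, a direct sum of
multiplications by monomials $x_S$ with $|S|\le p$. For complex $z$ define
\[
A(z)=\sum_{0\le w\le w'\le W}z^{w'-w}\,\Pi_{t+p-w'}\,\mathcal O\,\Pi_{t-w}.
\]
Because the lag cannot decrease, the round multiplies $\Phi_z$ by at most
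$\|A(z)\|^2$. For $|z|=1$ the operator $A(z)$ is $\mathcal O$ multiplied on both
sides by contractions. By the maximum principle, $\|A(z)\|\le1$ for $|z|\le1$.
We need two better bounds.

The blocks of $A(0)$ have $u=0$, $n'=n-2p$ and $n\le\nu$ in
Lemma~\ref{lem:transfer}. Their squared norms are at most
$\sqrt{1-p^2/(n-p+1)^2}$, so $\|A(0)\|\le1-p^2/(4\nu^2)$. For unit vectors
$\phi$ and $\psi$, the function $1-\operatorname{Re}\langle\phi,A(z)\psi\rangle$
is harmonic and nonnegative on the unit disc. By Harnack's inequality, its value
at $\frac12$ is at least a third of its value at $0$. Hence
\begin{equation}\label{eq:short}
\|A(\tfrac12)\|^2\le\exp\Bigl(-\frac{p^2}{6\nu^2}\Bigr)
=\exp\Bigl(-\frac{(1-e^{-\theta})^2}{24}\Bigr).
\end{equation}

Next suppose $\nu\ge8\nu'$, so that $\nu\ge8W$. Every block then has
$\frac34\nu\le n\le\nu$, $n'\le\nu'$ and $n-p\ge\nu/4$. By
Lemma~\ref{lem:transfer}, its squared norm is at most $8(W+1)e^{-\theta/2}$.
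Adding over the blocks gives
\begin{equation}\label{eq:long}
\|A(z)\|^2\le8(W+1)^3e^{-\theta/2}\qquad(|z|\le1).
\end{equation}
This also holds when $\nu<8\nu'$, since the right side then exceeds $1$.

For (b), apply~(\ref{eq:long}) with $z=1$ to each of the at most $r+1$ rounds.
We get
\[
(1-\epsilon)/2\le\bigl(8(W+1)^3\bigr)^{r+1}\sqrt{2W/N}.
\]
So $W=\Omega(N^{1/(6r+7)})$, while $W=O(\Delta+1)$.

For (a), $W$ is bounded. Use~(\ref{eq:short}) for bounded $\theta$
and~(\ref{eq:long}) for large $\theta$. Together they give
$\|A(\frac12)\|^2\le\exp(-c\min(\theta,\theta^2))$ with a constant $c>0$. On any
branch, either the rounds with $\theta\ge1$ or those with $\theta<1$ account for
half of $\Lambda$. Applying Cauchy--Schwarz in the second case, we obtain
\[
4^{-W}\,\frac{1-\epsilon}2\le
\exp\Bigl(-c\min\Bigl(\frac\Lambda2,\ \frac{\Lambda^2}{4(r+1)}\Bigr)\Bigr).
\]
The left side is bounded below and $\Lambda\ge\ln N-O(1)$. Therefore
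$r=\Omega(\log^2N)$.
\end{proof}

\section{Open Questions}\label{sec:open}

The table shows the cost of {\MAJ} for a fixed zero-sided error
$0<\epsilon\le\frac1{100}$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{||c||c|c||}\hline
rounds & lower bound & upper bound\\\hline
$1$ & $(\frac58-\sqrt\epsilon-o(1))N$ & $(\frac58+o(1))N$\\\hline
fixed $r\ge2$ & $\frac12N+\Omega(N^{1/(6r+7)})$ & $\frac12N+O(N^{2/3})$\\\hline
$2\le r=o(\log^2N)$ & $\frac12N+\omega(1)$ & $\frac12N+O(N^{2/3})$\\\hline
$O(\log^2N\,(\log\log N)^2)$ & $\floor{N/2}+1$ & $\floor{N/2}+1$\\\hline
$\floor{N/2}+1$ & $\floor{N/2}+1$ & $\floor{N/2}+1$, exact~\cite{AIS}\\\hline
\end{tabular}
\end{center}

\begin{itemize}
\item Can an exact network of cost $\floor{N/2}+1$ use $o(N)$ rounds? The number
of rounds in Theorem~\ref{thm:main} grows polynomially in $1/\epsilon$, so the
theorem saves nothing when $\epsilon\le N^{-1/3}$.
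\item The factor $(\log\log N)^2$ comes from requiring the estimate of every
stage to be accurate. Can it be removed?
\item What is the true excess over $N/2$ for a fixed number $r\ge2$ of rounds?
Does its exponent tend to zero as $r$ grows?
\end{itemize}

\section*{Appendix: Concentration of a Stage}

We use Freedman's inequality~\cite{Freed}. If a martingale has increments
bounded by $1$ and total conditional variance at most $v$, then it deviates from
its initial value by $a$ or more with probability at most
$2\exp(-a^2/(2v+2a))$.

\begin{proof}[Proof of Lemma~\ref{lem:stage}]
Let $n$ and $s$ be the initial length and sum. We have $2n/3\le n_i\le n$ and
$Ln^2/\sigma^2\le t\le(L+1)n^2/\sigma^2$. Hence
$L/\sigma^2\le V\le3L/\sigma^2$.

For the analysis, stop the stage if a call gives up or if the number of signals
reaches $4L$. Before that, the sum passed to ${\rm PAIR}$ is within $8L+1$ of
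$s$. Since $\sigma\ge L^2$, its square is $s^2+O(\sigma^2/L)$. A call with
$p_i\ge2$ has $p_i\le2t/R$, so $\lambda=O(L/R)=O(1/L)$ in Lemma~\ref{lem:pair}.
For $p_i=1$ we use the exact formula of that lemma. In both cases, given the
past, call $i$ gives up with probability $O(L^2/R^2)$ and signals with
probability
\[
\frac{p_i}{n_i^2}\bigl(s^2+O(\sigma^2/L)\bigr).
\]
So the probability that some call gives up is $O(L^2/R)$.

Let $Y$ be the running sum of the conditional signal probabilities, and $Z$ the
running number of signals. Then $Y\le Vs^2+O(1)\le3L+O(1)$, and $Z-Y$ is a
martingale whose total conditional variance is at most $Y$. By Freedman's
inequality, $|Z-Y|\le\eta L/4$ except with probability
$2\exp(-\Omega(\eta^2L))$. In that event $Z<4L$.

If in addition no call gives up, the stage is never stopped, and at its end
$Y=Vs^2+O(1)$. For large $C_0$ we get $|Z-Vs^2|\le\eta L/2$, and therefore
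$|\hat s^2-s^2|\le\eta\sigma^2/2$. Finally $|s'-s|\le8L\le0.01\sigma$ and
$|s'^2-s^2|=O(\sigma^2/L)\le\eta\sigma^2/2$.
\end{proof}

\end{document}
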